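# Entanglement Beats Every Separable Encoding in Secret Sharing under General Local Attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study secret sharing with one-way error correction when the eavesdroppers on the two lines can exchange only classical messages during the transmission. Their attacks may be coherent and may use unlimited quantum memory. For depolarizing lines with a common random rotation, we prove that every protocol with separable signals fails at 4.7% depolarization, in any dimension. A protocol with an entangled signal stays secure up to 9.4% for qubits, and up to a level that tends to 100% with the dimension.

Entanglement helps in communicating through correlated noise [1], in hiding data from separated parties [2], and in detecting their tampering [3]. Its benefit to the noise tolerance of a cryptographic protocol is harder to establish, because entangled signals can often be replaced by product ones [4].

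We take up this question for secret sharing [5]. Alice distributes a key to two receivers, $B_1$ and $B_2$ (the Bobs), who must cooperate to read it. Since the two lines lead to different places, it is natural to limit the eavesdroppers to local operations and classical communication (LOCC). Demkowicz-Dobrzański, Sen(De), Sen and Lewenstein [6] introduced this model. They reported that the entangled protocol E4 tolerates a quantum bit error rate (QBER) 18.2% higher than two BB84 links do. Their analysis covers individual attacks without quantum memory, and a single product protocol. We know of no later work that removes these limitations.

We obtain three results. *First*, we reduce coherent local attacks with quantum memory to an inequality for one round. *Secondly*, we prove that an entangled encoding secure against all such attacks outperforms *every* separable encoding with the same direction of error correction. It tolerates at least twice the noise for qubits, and almost complete noise in large dimension. *Thirdly*, we show that the advantage reported in [6] disappears once the eavesdroppers use the announced bases. This is why our channel includes a correlated rotation.

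***The protocols.*** Each line carries a $d$-level system and depolarizes it, $\rho\mapsto(1-p)\rho+p\,\mathbb 1/d$. The pair also undergoes a Haar-random rotation $U\otimes U^*$, drawn anew in each round. For qubits this is the usual collective noise $U\otimes U$, up to a fixed unitary on one line.

Let $\Phi$ project onto $\sum_i|ii\rangle/\sqrt d$, and put $\tau=(\mathbb 1-\Phi)/(d^2-1)$ and $V=(1-p)^2$. The channel is

$$\mathcal N(\rho)=V\,[F\Phi+(1-F)\tau]+(1-V)\,\mathbb 1/d^2,\qquad F=\mathrm{Tr}\,\Phi\rho. \tag{1}$$

This is a measure-and-prepare channel. An eavesdropper acting jointly on both lines would therefore defeat every protocol.

We consider all protocols of the following form, which contains those of [6].

1. In each round, Alice draws a label $a$ from a fixed finite distribution and sends a state $\rho_a$. Each Bob measures in a randomly chosen orthonormal basis.
2. After the transmission, the bases are announced. The parties may hold any public discussion about each round separately, such as sifting and testing. Public coins are free.
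3. The Bobs send arbitrary messages, and Alice replies only whether she aborts. The Bobs' key may be any function of their joint data.

The encoding is *separable* if every $\rho_a$ is separable.

Our entangled protocol uses the two invariant states, as in communication without a shared reference frame [1]. Alice sends $\Phi$ with probability $1/d^2$ and $\tau$ otherwise, so her average signal is maximally mixed. Each Bob chooses from a tomographically complete set of bases, mostly the computational one. Public coins mark a small fraction of the rounds as tests, in which all data are announced. Unmarked rounds in which both Bobs used the computational basis are *key rounds*, with outcomes $b_1,b_2$. There are two versions.

- *Qubit version.* The raw key bit is $Y=b_1\oplus b_2$.
- *Qudit version.* In a random half of the key rounds, $B_1$ announces $b_1$. Then $B_2$ sets $Y=0$ if $b_2=b_1$, and $Y=1$ otherwise. He keeps the round if $Y=0$, and with probability $\epsilon=d^{-1/2}$ if $Y=1$. Alice keeps it if she sent $\Phi$, and with probability $\kappa=d^{-3/2}$ otherwise. Both announce their decisions, and the round is used if both keep it. In the other half, the Bobs exchange roles.

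In unused rounds we put $Y=0$.

***Error correction and privacy amplification.*** Let $P$ denote the public data of a round, and $h$ the binary entropy. Alice recovers the string of $Y$'s from a random linear syndrome of $H(Y|aP)+o(1)$ bits per round, evaluated on the channel (1) [7]. A further hash of $o(n)$ bits, for $n$ rounds, detects a wrong recovery under any attack. The key is a linear two-universal hash of the string.

In the qudit version, each Bob sends the syndrome of the string he holds. This gives Alice a key $k_i$ with each $B_i$, and the shared secret is $k_1\oplus k_2$.

In the qubit version, both Bobs apply the same linear maps to their own strings [8]. Publishing the two syndromes would disclose more than their sum, so the Bobs mask both with one common secret pad.

To obtain the pad, public coins set aside a constant fraction of the rounds, in which Alice announces her signal. On the $\Phi$ signals among them, the Bobs run entanglement-based BB84 with each other [4]. This has a positive rate, composably and against unrestricted attacks, when its error rate $(1-V)/2$ is below 11% [9]. A large enough fraction therefore supplies the pad. We include all data of these rounds in $P$, and the only further disclosure is then the syndrome of $Y$.

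For qubits we follow [6] in assuming that the Bobs do not help the eavesdroppers, and in assessing a single Bob's ignorance on the physical channel. There the two strings are uniform and independent. The syndrome and key together will be shorter than either string, so one Bob learns asymptotically nothing about the key. The qudit version will satisfy a stronger requirement.

***Local attacks.*** A *local attack* is an instrument on all the signals whose Kraus operators are products $L_{t,1}\otimes L_{t,2}$. Here $L_{t,i}$ maps all inputs of line $i$ to its outputs and an arbitrary quantum memory. This includes every LOCC strategy without previously shared entanglement. After the transmission the eavesdroppers may unite into one party, Eve, who holds $t$, both memories and all public messages.

A protocol is *secure* if two conditions hold as $n\to\infty$. On the channel (1), it aborts with vanishing probability. Under every local attack, it is within vanishing trace distance of a protocol that either aborts or delivers a correct uniform key independent of Eve.

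Suppose the average signal is maximally mixed. Alice may then equivalently send half of a maximally entangled state down each line, and later measure the halves $R_1R_2$ that she kept. In our protocol her measurement is $\{\Phi,\mathbb 1-\Phi\}$. For every $t$, the resulting state of all rounds is a product across the cut $R_1B_1|R_2B_2$.

**Theorem 1.** *Let the average signal be maximally mixed. Suppose that a function $w$ of the public data satisfies*

$$H(Y|PE)_\sigma\ \ge\ \mathbb E_\sigma\, w(P) \tag{2}$$

*for every one-round product state $\sigma=\sigma_{R_1B_1}\otimes\sigma_{R_2B_2}$, where $E$ purifies $\sigma$. Discard $m=\lceil\sqrt n\rceil$ random rounds out of $n+m$, and abort unless the mean of $w$ over the rest is at least $w_0$. If $\ell$ further bits are disclosed, then for any $\delta>0$ a two-universal hash of $Y^n$ of length $n(w_0-4\delta)-\ell$ is asymptotically secret, uniformly over local attacks.*

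The proof combines correlation rounding [10] with typical projectors built from two-site marginals. Such projectors were recently used for almost i.i.d. sources [11].

*Proof.* List the discarded rounds in random order $s_1,\dots,s_m$. Fix an informationally complete one-round measurement that is a product across the cut. Let $O_k$ be its outcome on round $k$. For fixed $t$, the chain rule gives

$$\sum_{r=0}^{m-1}I(O_k:O_{s_{r+1}}\,|\,O_{s_1}\cdots O_{s_r})\le H(O_k)=O(1).$$

Choose $r$ uniformly, and imagine measuring rounds $s_1,\dots,s_r$. By the symmetry of the random choices, the conditional mutual information between two random retained rounds has mean $O(1/m)$.

Let $\sigma_k$ and $\sigma_{kl}$ be the marginals of the retained rounds, conditioned on $t$ and these outcomes. Pinsker's inequality and informational completeness show that

$$\nu=\operatorname*{avg}_{k\ne l}\|\sigma_{kl}-\sigma_k\otimes\sigma_l\|_1$$

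has mean $O(m^{-1/2})$. Hence $\nu\le m^{-1/4}$ except with probability $O(m^{-1/4})$.

Fix such a branch. We give Eve the imagined outcomes and a purification of the retained rounds, which can only help her. The conditioning was local, so every $\sigma_k$ is still a product across the cut.

Any sum of $n$ uniformly bounded one-round observables now has variance $O(n+\nu n^2)=o(n^2)$. Apply this to $\sum_k w(P_k)$. By Chebyshev's inequality and (2), either the protocol aborts with probability $1-o(1)$, or

$$\sum_k H_k\ge n(w_0-\delta),\qquad H_k=H(Y|PE)_{\sigma_k}.$$

Assume the latter. Implement each round's measurement as an isometry that records all outcomes and hands Eve a copy of $P$. Let $\psi$ be the resulting global pure state, and $\gamma_k$ the state of round $k$ outside Eve's hands, of dimension $D$. If $\Delta$ dephases the register $Y$, then $H_k=S(\Delta\gamma_k)-S(\gamma_k)$.

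Put $\tilde\gamma_k=(1-\mu)\gamma_k+\mu\mathbb 1/D$, where $-\log(1-\mu)=\delta/2$. Define the spectral projectors

$$\Lambda=\Big\{\textstyle\bigotimes_k\tilde\gamma_k\ge2^{-\sum_kS(\gamma_k)-n\delta}\Big\},\qquad 
\Lambda'=\Big\{\textstyle\bigotimes_k\Delta\tilde\gamma_k\le2^{-\sum_kS(\Delta\gamma_k)+n\delta}\Big\}.$$

The observables $\log\tilde\gamma_k$ and $\log\Delta\tilde\gamma_k$ are uniformly bounded, and

$$-\mathrm{Tr}\,\gamma_k\log\tilde\gamma_k\le S(\gamma_k)+\delta/2,\qquad -\mathrm{Tr}\,\gamma_k\log\Delta\tilde\gamma_k\ge S(\Delta\gamma_k).$$

The variance bound thus gives both projectors probability $1-o(1)$. So $\tilde\psi=\Lambda'\Lambda\psi$ is within $o(1)$ of $\psi$.

Let $\Pi_y$ project onto the value $y$ of the string $Y^n$. It commutes with $\Lambda'$, and $\Pi_y(\bigotimes_k\tilde\gamma_k)\Pi_y\le\bigotimes_k\Delta\tilde\gamma_k$. Therefore

$$\|\Pi_y\Lambda'\Lambda\|_\infty^2=\|\Pi_y\Lambda'\Lambda\Lambda'\Pi_y\|_\infty\le2^{-\sum_kH_k+2n\delta}.$$

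Eve's unnormalized state for outcome $y$ in $\tilde\psi$ is at most this number times her reduced state in $\psi$. The smooth min-entropy of $Y^n$ is thus at least $n(w_0-3\delta)$.

Disclosing $\ell$ bits lowers it by at most $\ell$. The leftover hash lemma [12] states that hashing to $n\delta$ bits below the smooth min-entropy gives error $2^{-\Omega(n)}$ plus a multiple of the smoothing error. Averaging over the branches completes the proof. ∎

Taking $w_0$ just below the mean of $w$ on the channel (1) gives a secure protocol. Its rate is arbitrarily close to that mean minus $H(Y|aP)$.

***Entangled vs. separable encoding.*** We can now state the main result.

**Theorem 2.** *On the channel (1), the following hold.*

*(a) Let $V^2\le9(1-V)$, which holds for all $p\ge4.7\%$. Then, in every dimension, no protocol with separable encoding has a positive secure rate.*

*(b) For $p\le9.4\%$, the qubit version is secure and yields*

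$$K=V-\tfrac14h\!\left(\tfrac{1-V}{2}\right)-\tfrac34h\!\left(\tfrac{3-V}{6}\right)>0 \tag{3}$$

*bits per key round.*

*(c) The qudit version is secure at a positive rate whenever*

$$2V^4(1-1/d)^4>9\,h\!\left(\tfrac{2}{3\sqrt d}\right). \tag{4}$$

*For each $p<1$, this holds for all large $d$. Security persists if either Bob follows the protocol but gives all his data to Eve.*

We prove (b) and (c) here, and (a) in the next section. For a bit with unnormalized conditional states $\omega_0,\omega_1$ of Eve, define

$$c=2\|\sqrt{\omega_0}\sqrt{\omega_1}\|_1,\qquad \varphi(c)=1-h\!\left(\tfrac{1-c}2\right)=\sum_{k\ge1}\frac{c^{2k}}{2k(2k-1)\ln2}.$$

**Lemma.** *One bit satisfies $H(b|E)\ge\varphi(c)\ge c^2/2$. Two independent pairs $(b_i,E_i)$ satisfy $H(b_1\oplus b_2|E_1E_2)\ge c_1c_2$.*

The first bound is known [13], and related bounds for sums of bits appear in [14].

*Proof.* Flip each bit by a random bit given to Eve. The conditional entropies are unchanged, the bits become uniform, and Eve's two normalized states have root fidelity $c_i$. By Uhlmann's theorem we may give her purifications with overlap $c_i$, which can only lower the entropies.

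An equal mixture of two pure states with overlap $c$ has entropy $1-\varphi(c)$. Hence, after purification, $H(b|E)=\varphi(c)$ and

$$H(b_1\oplus b_2|E_1E_2)=\varphi(c_1)+\varphi(c_2)-\varphi(c_1c_2).$$

Termwise use of the arithmetic–geometric mean inequality bounds this below by $g(z)=2\varphi(\sqrt z)-\varphi(z)$, with $z=c_1c_2$. On $[0,1)$ the series gives

$$g''(z)\ln2=-\sum_{j\ge1}2j\,z^{2j-2}\Big(\frac1{4j-1}-\frac z{4j+1}\Big)<0.$$

Since $g(0)=0$ and $g(1)=1$, concavity gives $g(z)\ge z$. ∎

Write a one-round product state $\sigma=\sigma_1\otimes\sigma_2$ in blocks,

$$\sigma_1=\sum_{ij}X_{ij}\otimes|i\rangle\langle j|,\qquad \sigma_2^T=\sum_{ij}W_{ij}\otimes|i\rangle\langle j|,$$

where $X_{ij}$ acts on $R_1$ and $W_{ij}$ on $R_2$. Both versions use the statistic

$$C=d\sum_{i\ne j}\langle\Phi,ii|\sigma|\Phi,jj\rangle=\sum_{i\ne j}\mathrm{Tr}\,X_{ji}W_{ij}.$$

By tomographic completeness, $C$ is the mean of a function of the test data. On the channel (1) it equals $C_0=V(1-1/d)$.

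For a projector $\Pi$, Eve's conditional state is $\omega(\Pi)=(\sqrt\sigma\,\Pi\sqrt\sigma)^T$. The polar decomposition then gives

$$\big\|\sqrt{\omega(\Pi)}\sqrt{\omega(\Pi')}\big\|_1=\|\Pi\sigma\Pi'\|_1. \tag{5}$$

*Proof of (b).* Eve's purification factorizes, and (5) gives $c_1=2\|X_{01}\|_1$ and $c_2=2\|W_{01}\|_1$. In a key round the Lemma yields

$$H(Y|E)\ge4\|X_{01}\|_1\|W_{01}\|_1\ge4|\mathrm{Tr}\,X_{10}W_{01}|\ge2C.$$

Multiplied by the probability of a key round, this has the form (2). On the channel (1), $2C_0=V$.

The probability of $Y=1$ given $\Phi$ is $(1-V)/2$, and that of $Y=0$ given $\tau$ is $(3-V)/6$. Subtracting $H(Y|a)$ gives (3). This expression increases with $V$, and at $V=0.82$ the two entropy terms sum to less than $0.8183$. Finally, $p\le9.4\%$ implies $V>0.82$, which also keeps the error rate of the pad rounds below 9%. ∎

*Proof of (c).* Consider a key round in which $B_1$ announces $b_1=i$. The effects for keeping it with $Y=0$ and with $Y=1$ dominate $\Pi_i$ and $\epsilon\kappa\,\Pi_i'$ respectively, where

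$$\Pi_i=\Phi\otimes|ii\rangle\langle ii|,\qquad\Pi_i'=\mathbb 1\otimes\sum_{j\ne i}|ij\rangle\langle ij|.$$

Let $f_i=\|\sqrt{\omega_0}\sqrt{\omega_1}\|_1$ for Eve's two corresponding states. Fidelity is monotone in each argument, $\epsilon\kappa=d^{-2}$, and $\Pi_i\sigma\Pi_i'$ has rank at most one. So (5) gives

$$f_i\ge d^{-3/2}Z_i,\qquad Z_i^2=\sum_{j\ne i}\|X_{ii}W_{ij}\|_2^2.$$

Next we bound $C$ in terms of the $Z_i$. Put $\alpha_i=\mathrm{Tr}X_{ii}$ and $\beta_i=\mathrm{Tr}W_{ii}$, so that $\sum_i\alpha_i=\sum_i\beta_i=1$. Positivity lets us write $X_{ji}=G_j^\dagger G_i$ with $\|G_j\|_2^2=\alpha_j$. It also gives $\|W_{ij}\|_2\le\sqrt{\beta_i\beta_j}$. Applying Cauchy–Schwarz twice,

$$|\mathrm{Tr}\,X_{ji}W_{ij}|^2\le\alpha_j\,\mathrm{Tr}\,W_{ij}^\dagger X_{ii}W_{ij}\le\alpha_j\sqrt{\beta_i\beta_j}\,\|X_{ii}W_{ij}\|_2.$$

Hölder's inequality in $j$ with exponents $(2,4,4)$, followed by Cauchy–Schwarz in $i$, gives

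$$|C|\le\sum_i\beta_i^{1/4}Z_i^{1/2}\le d^{1/4}\Big(\sum_iZ_i\Big)^{1/2}.$$

Thus $\sum_if_i\ge C^2/d^2$.

Let $q_i$ be the probability that $b_1=i$ and the round is kept, and put $q=\sum_iq_i$. The Lemma and Cauchy–Schwarz yield

$$H(Y|PE)\ge\sum_i\frac{2f_i^2}{q_i}\ge\frac{2C^4}{d^4q}. \tag{6}$$

The right side is convex in $(C,q)$, and both variables are means of public data. Its tangent plane at the values given by (1) therefore provides an inequality of the form (2).

On the channel (1), $\Pr(b_1=b_2|\tau)\le1/d$. The probabilities of the kept events, multiplied by $d^2$, obey these bounds:

| Signal | $Y=0$ | $Y=1$ |
|---|---|---|
| $\Phi$ | $\le1$ | $\le d^{-1/2}$ |
| $\tau$ | $\le d^{-1/2}$ | $\le1$ |

The first row sums to at most 1, so $d^2q\le3$. If Alice guesses $Y=0$ exactly when she sent $\Phi$, the probability of a kept round with a wrong guess is at most $2d^{-5/2}$. Hence $H(Y|aP)\le3d^{-2}h(2/(3\sqrt d))$. Each such key round therefore yields at least

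$$d^{-2}\Big[\tfrac23C_0^4-3h\!\left(\tfrac2{3\sqrt d}\right)\Big]$$

bits of $k_2$, which is positive under (4).

In these rounds $B_1$ has announced all his data. Adding to $P$ all data of the other rounds does not affect (6). So $k_2$, and with it $k_1\oplus k_2$, is secret from Eve and $B_1$ together. The same argument applies to $B_2$. ∎

***An explicit attack on separable encodings.*** We now prove (a). Using shared randomness, the eavesdroppers apply a random $U\otimes U^*$ with probability $V$. Otherwise, each discards the incoming system and forwards half of a locally prepared maximally entangled pair. Once the bases are announced, measuring the retained halves reveals both outcomes $y=(y_1,y_2)$.

This attack is LOCC and reproduces (1) exactly, so no test detects it. Let $Z=y$ in the replaced rounds and $Z=\varnothing$ in the others. We show that $Z$ is at least as informative about the Bobs' data as Alice's label is.

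Put $x_a=d\,\mathrm{Tr}\,\Phi\rho_a$ and $z_y=d\langle y|\Phi|y\rangle$. Both lie in $[0,1]$, because $\rho_a$ and $|y\rangle$ are separable. Equation (1) gives $\Pr(y|a)=k(x_a,z_y)/d^2$, with

$$k(x,z)=1+\lambda(dx-1)(dz-1),\qquad\lambda=V/(d^2-1).$$

Condition on the public discussion of a round. The probability of its transcript is a function of $a$ times a function of $y$. The joint law thus becomes proportional to $u(a)v(y)k(x_a,z_y)$, for probability vectors $u$ and $v$. With $\bar x=\sum_au(a)x_a$,

$$\Pr(a|y)=\frac{u(a)k(x_a,z_y)}{k(\bar x,z_y)},\qquad\Pr(Z=y|y)=\frac{1-V}{k(\bar x,z_y)}.$$

Neither channel depends on $v$.

We claim that $H(Z)-H(a)$ is concave in the law $\pi$ of $y$. This is van Dijk's criterion [15]: by Jensen's inequality, it gives $I(J:a)\le I(J:Z)$ for every $\pi$ and every variable $J$ generated from $y$. Taking second derivatives in the direction $\pi\xi$, where $\mathbb E\,\xi(y)=0$, we must show that

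$$\mathbb E\big[\mathbb E(\xi|a)^2\big]\le\mathbb E\big[\mathbb E(\xi|Z)^2\big]. \tag{7}$$

Any $\pi$ can be written as $v(y)k(\bar x,z_y)/\bar k$ for a suitable $v$. Here $\langle\cdot\rangle$ denotes the average over $v$, $\bar z=\langle z\rangle$, and $\bar k=k(\bar x,\bar z)$. The replaced rounds alone contribute $(1-V)\langle\xi^2\rangle/\bar k$ to the right side of (7).

For the left side, use $\langle\xi\,k(\bar x,z)\rangle=0$ and the identity

$$k(x,z)\,\bar k-k(x,\bar z)\,k(\bar x,z)=\lambda d^2(x-\bar x)(z-\bar z).$$

They give

$$\mathbb E\big[\mathbb E(\xi|a)^2\big]=\frac{\lambda^2d^4\langle\xi(z-\bar z)\rangle^2}{\bar k^3}\sum_au(a)\frac{(x_a-\bar x)^2}{k(x_a,\bar z)}.$$

Put $k_j=k(j,\bar z)$ for $j=0,1$. We make three estimates.

- By Cauchy–Schwarz, $\langle\xi(z-\bar z)\rangle^2\le\langle\xi^2\rangle\,\bar z(1-\bar z)$.
- The function $(x-\bar x)^2/k(x,\bar z)$ is convex on $[0,1]$. Moving the weight to the endpoints bounds the sum by $\bar x(1-\bar x)\bar k/(k_0k_1)$.
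- We have $\bar k=(1-\bar x)k_0+\bar xk_1\ge4\bar x(1-\bar x)\sqrt{k_0k_1}$.

The left side of (7) is therefore at most $\eta\langle\xi^2\rangle/\bar k$, where

$$\eta=\frac{\lambda^2d^4\,\bar z(1-\bar z)}{4(k_0k_1)^{3/2}}.$$

For $d=2$, put $\zeta=2\bar z-1$. Since $\lambda\le1/3$,

$$\eta=\frac{V^2}9\,\frac{1-\zeta^2}{(1-\lambda^2\zeta^2)^{3/2}}\le\frac{V^2}9.$$

For $d\ge3$, the product $k_0k_1$ is concave in $\bar z$. Its smaller endpoint value is $(1+\lambda)(1-\lambda(d-1))$, which is at least $d^3/[(d^2-1)(d+1)]$. Hence

$$\eta\le\frac{V^2(d+1)}{16\sqrt{d(d-1)}}\le\frac{V^2}9.$$

So (7) holds whenever $V^2/9\le1-V$, that is, for $V\le(3\sqrt{13}-9)/2\approx0.9083$.

Finally, let $J$ be the Bobs' key and $T$ all the public data before Alice's reply. Given $T$, the pairs $(a_k,Z_k)$ are produced from the $y_k$ by independent channels of the above form. We may thus replace $a_k$ by $Z_k$ one round at a time, conditioning on the other rounds, to obtain

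$$H(J|Z^nT)\le H(J|a^nT).$$

If Alice recovers $J$ with vanishing error, the right side is $o(n)$ by Fano's inequality. The secure rate is therefore zero. ∎

***Independent noise.*** We return to the two protocols of [6], in which the Bobs measure $\sigma_x$ or $\sigma_y$. In BB84$^{\otimes2}$, Alice sends products of their eigenstates. In E4, she sends $(|00\rangle\pm|11\rangle)/\sqrt2$ or $(|00\rangle\pm i|11\rangle)/\sqrt2$. The Bobs' logical bit is $B=b_1\oplus b_2$, except that E4 flips it when both measure $\sigma_y$.

The reported QBER thresholds, $5/18$ and about $0.3284$, refer to the criterion $K=I(A:B)-I(B:E)$, where $A$ is Alice's logical bit. They assume that Eve's record is a single bit, fixed before the bases are announced. This assumption is restrictive, since later announcements can help even an eavesdropper without quantum memory [16].

To see its effect, take any individual attack on BB84$^{\otimes2}$. Conjugate it by an independent random Pauli operator on each line, and apply it to E4. Given the announced bases, each Pauli operator splits into two factors. One dephases the signal in the measured basis and does not affect the outcome. The other flips both the input and the outcome by a bit that Eve knows.

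Dephasing turns the E4 signal into a random product eigenstate of the appropriate parity, which is a BB84$^{\otimes2}$ signal. Eve corrects for the known flips, including the one for $\sigma_y\otimes\sigma_y$. She then has the same information at the same QBER. In particular, the optimal attack of [6] on BB84$^{\otimes2}$ becomes an individual, memoryless LOCC attack on E4 with $K\le0$ at QBER $5/18$.

Our method also settles this comparison for general local attacks at QBER $Q$. In BB84$^{\otimes2}$, Eq. (5) bounds $c_i$ below by the modulus of the correlation between Alice and $B_i$ in the other basis. The product of the two correlations is one minus twice the error probability for that pair of bases. The Lemma, averaged over the bases, gives $H(B|PE)\ge1-2Q$, and Theorem 1 extends this to coherent attacks.

Conversely, replacing both qubits with probability $2Q$ leaves Eve an entropy $1-2Q$ in either protocol. In the criterion of [6], therefore,

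$$K_{\rm E4}\le K_{{\rm BB84}^{\otimes2}}=1-2Q-h(Q),$$

and the right side vanishes at $Q\approx17.05\%$.

***Summary.*** Against coherent local attacks with quantum memory, an entangled signal allows secret sharing at noise levels where every separable encoding fails. With a common rotation on the lines, separable encodings fail at 4.7% depolarization. The entangled protocol tolerates 9.4% with qubits, and a level approaching 100% with qudits, although at a small rate.

The results are asymptotic, and we do not claim that the two numerical bounds are optimal. The bound on separable encodings assumes, as in [6], announced measurement bases and error correction from the Bobs to Alice. It does not cover forward or two-way reconciliation.

---

[1] C. Macchiavello and G. M. Palma, Phys. Rev. A **65**, 050301(R) (2002); S. D. Bartlett, T. Rudolph, and R. W. Spekkens, Phys. Rev. Lett. **91**, 027901 (2003); K. Banaszek *et al.*, Phys. Rev. Lett. **92**, 257901 (2004).

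[2] D. P. DiVincenzo, D. W. Leung, and B. M. Terhal, IEEE Trans. Inf. Theory **48**, 580 (2002).

[3] T. Bergamaschi and N. G. Boddu, arXiv:2311.16009.

[4] C. H. Bennett, G. Brassard, and N. D. Mermin, Phys. Rev. Lett. **68**, 557 (1992).

[5] M. Hillery, V. Bužek, and A. Berthiaume, Phys. Rev. A **59**, 1829 (1999); A. Karlsson, M. Koashi, and N. Imoto, Phys. Rev. A **59**, 162 (1999).

[6] R. Demkowicz-Dobrzański, A. Sen(De), U. Sen, and M. Lewenstein, arXiv:0802.1811; Phys. Rev. A **80**, 012311 (2009).

[7] D. Slepian and J. K. Wolf, IEEE Trans. Inf. Theory **19**, 471 (1973).

[8] J. Körner and K. Marton, IEEE Trans. Inf. Theory **25**, 219 (1979).

[9] P. W. Shor and J. Preskill, Phys. Rev. Lett. **85**, 441 (2000); M. Tomamichel and A. Leverrier, Quantum **1**, 14 (2017).

[10] P. Raghavendra and N. Tan, in *Proceedings of SODA* (2012); F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).

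[11] F. Girardi, G. De Palma, and L. Lami, arXiv:2605.15114; N. Datta, arXiv:2605.20092 and arXiv:2611.32065.

[12] R. Renner, arXiv:quant-ph/0512258; M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, IEEE Trans. Inf. Theory **57**, 5524 (2011).

[13] W. Roga, M. Fannes, and K. Życzkowski, Phys. Rev. Lett. **105**, 040505 (2010).

[14] C. Hirche and D. Reeb, arXiv:1706.09752.

[15] M. van Dijk, IEEE Trans. Inf. Theory **43**, 712 (1997).

[16] N. Lütkenhaus, Phys. Rev. A **54**, 97 (1996); A. Bocquet, R. Alléaume, and A. Leverrier, J. Phys. A **45**, 025305 (2012).
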